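# Counterexamples to the Miller–Reiner conjecture on differential posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Reiner conjectured that in every $r$-differential poset the matrix $DU+tI$ has a Smith normal form over $\mathbb Z[t]$ on every rank. They also conjectured that every up map has free cokernel. We disprove both conjectures for every $r\notin\{1,3\}$. We also show that every finite abelian group embeds in the cokernel of an up map of some differential poset. The constructions are explicit and can be checked by hand.

## 1. Introduction

Let $P$ be a graded poset with a least element and finite ranks $P_0,P_1,\dots$. Following Stanley [S1], $P$ is *$r$-differential* if:

- (D1) an element with $d$ lower covers has $d+r$ upper covers;
- (D2) two distinct elements have as many common upper covers as common lower covers.

Put $p_n=|P_n|$ and $\Delta p_n=p_n-p_{n-1}$, with $p_{-1}=0$. Let $U_n:\mathbb ZP_n\to\mathbb ZP_{n+1}$ send an element to the sum of its upper covers, and let $D_{n+1}$ be its transpose. Write $DU_n=D_{n+1}U_n$ and $UD_n=U_{n-1}D_n$. The axioms say that $DU_n-UD_n=rI$.

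A square matrix over $\mathbb Z[t]$ *has a Smith form* if left and right multiplication by invertible matrices brings it to $\operatorname{diag}(s_1,s_2,\dots)$ with $s_1\mid s_2\mid\cdots$.

**Conjecture A** ([MR, Conjecture 1.1]). In every $r$-differential poset, $DU_n+tI$ has a Smith form over $\mathbb Z[t]$ for all $n$.

**Conjecture B** ([MR, Conjecture 2.4]). In every $r$-differential poset, $\operatorname{coker}U_n$ is free abelian for all $n$.

### Previous results

Miller and Reiner proved both conjectures for the Fibonacci posets $Z(r)$. They also tested integer specializations of Conjecture A on all 643 partial $1$-differential posets of height 8. Cai and Stanley [CS] proved Conjecture A for Young's lattice $Y$. The case of $Y^r$ was settled by Nie (unpublished; see [S2]) and by Shah [Sh]. Shah's theorem is the most general positive result I know. It deduces Conjecture A from hypotheses on the integral surjectivity of the down maps, the growth of $\Delta p_n$, and the initial ranks. I know of no earlier counterexample to either conjecture, for any $r$.

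### New results

**Theorem 1.** For every positive integer $r\notin\{1,3\}$ there are an $r$-differential poset and an integer $N$ such that

1. $\operatorname{coker}U_{N-1}$ has an element of order 2, and
2. $DU_n+tI$ has no Smith form over $\mathbb Z[t]$ for any $n\ge N$.

One can take $N=6$ for $r=2$, and $N=5$ for $r=5$.

**Theorem 2.** For every $m\ge2$ there is a $2m$-differential poset in which $\operatorname{coker}U_4$ contains $(\mathbb Z/m)^m$, and $DU_n+tI$ has no Smith form over $\mathbb Z[t]$ for any $n\ge5$. In particular, every finite abelian group embeds in the cokernel of an up map.

Thus up maps can fail to be injective in any prescribed positive characteristic. I do not decide the cases $r=1$ and $r=3$.

### Method

Lam's study of the deformed relation $DU-qUD=rI$ [La] contains the identity
$$DU^k=r[k]_qU^{k-1}+q^kU^kD,\qquad [k]_q=1+q+\dots+q^{k-1}.$$
Over a field, it shows that if $Dw=0$ and $U^{k-1}w\ne0$, then $U^kw$ can vanish only when $r[k]_q=0$. This is consistent with the torsion in our examples. Modulo a prime dividing $r$ we may take $k=1$, as in Sections 4 and 5. For odd $r$, reduction modulo 2 gives Lam's relation at $q=-1$, where $[2]_q=0$. This allows $k=2$, as in Section 6.

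We solve the relation one rank at a time by reflection, as in [La, §4]. For $q=1$ this is Wagner's construction [S1, §6]. Pure reflection never creates torsion, so we alter it by local trades. Related devices appear in the work of Stanley and Zanello [SZ], who use linear spaces to build rank two, and of Dai, Deng, Shi, Wu and Yang [D+], who use a block trade to shrink a rank of $Y^r$.

## 2. Reflection with trades

A *partial $r$-differential poset of height $n$* is a finite graded poset with a least element and ranks $0,\dots,n$, in which (D1) and (D2) hold below rank $n$. Write $d(x)$ for the number of lower covers of $x$, and $C(w)$ for the set of upper covers of $w$.

Two distinct elements have at most one common lower cover. Otherwise, by (D2), two of their common lower covers would again have two common lower covers. Repeating this leads to a contradiction in rank 0.

A *trade* in a partial poset of height $n$ consists of a set $R\subseteq P_{n-1}$ and a family $\mathcal B$ of subsets of $P_n$, each of size at least 2, with the following property:

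> A pair of elements lies in exactly one member of $\mathcal B$ if it lies in some $C(w)$ with $w\in R$, and otherwise it lies in none.

We call the sets $C(w)$ with $w\in R$ the *removed blocks*, and the members of $\mathcal B$ the *new blocks*. The *cost* of $x\in P_n$ is
$$\kappa(x)=\#\{\text{new blocks containing }x\}-\#\{\text{removed blocks containing }x\}.$$

**Lemma 3.** Suppose $\kappa(x)\le r$ for all $x\in P_n$. Adjoin a rank $n+1$ consisting of:

- for each $B\in\mathcal B$, an element whose set of lower covers is $B$;
- for each $w\in P_{n-1}\setminus R$, an element $w^*$ whose set of lower covers is $C(w)$;
- for each $x\in P_n$, exactly $r-\kappa(x)$ *singletons*, each covering only $x$.

The result is a partial $r$-differential poset of height $n+1$.

*Proof.* An element $x\in P_n$ gets $d(x)+\kappa(x)+(r-\kappa(x))=d(x)+r$ upper covers. Two elements of $P_n$ with a common lower cover $w$ get exactly one common upper cover, namely a new block if $w\in R$ and $w^*$ otherwise. Other pairs get none. ∎

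We identify each new block with the element it defines.

The empty trade is ordinary reflection. By iterating it, we extend any partial poset of height $N$ to an $r$-differential poset, its *completion*. In the completion, every element of rank $n\ge N$ has a singleton cover. Hence $U_n$ is injective modulo every prime for $n\ge N$.

## 3. Torsion obstructs Smith forms

The matrix $DU_n=UD_n+rI$ is positive definite, so $U_n$ is injective over $\mathbb Z$. Therefore $\operatorname{coker}U_n$ has an element of prime order $\ell$ exactly when $U_n$ is not injective modulo $\ell$.

The matrices $UD_{n+1}$ and $DU_n$ have the same nonzero eigenvalues. By induction, $UD_n$ has eigenvalue $ri$ with multiplicity $\Delta p_{n-i}$ for $0\le i\le n$, as in [S1, §4].

Call a differential poset *$\ell$-defective at $N$* if:

- (a) $U_{N-1}$ is not injective modulo the prime $\ell$;
- (b) $\Delta p_N\ge\Delta p_j$ for all $j\le N$;
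- (c) $U_n$ is injective modulo every prime for all $n\ge N$.

Condition (b) holds whenever $p_N\ge2p_{N-1}$. Condition (c) holds in the completion of a partial poset of height $N$.

**Lemma 4.** If $P$ is $\ell$-defective at $N$, then $DU_n+tI$ has no Smith form over $\mathbb Z[t]$ for any $n\ge N$.

The case $n=N$ is essentially in [MR, §2].

*Proof.* Call an endomorphism $A$ of a lattice $M$ *good* if, with $t$ acting as $A$,
$$M\cong\bigoplus_{i=1}^k\mathbb Z[t]/(s_i),\qquad s_1\mid\dots\mid s_k\ \text{ monic and nonconstant.}\tag{1}$$
Goodness is preserved by $A\mapsto\pm A+cI$ for $c\in\mathbb Z$.

Suppose $A+tI$ has a Smith form. Its entries multiply to $\pm\det(A+tI)$, so they are monic up to sign. The cokernel of $A+tI$ is $M$ with $t$ acting as $-A$, so $A$ is good. It therefore suffices to show that $UD_n$, or equivalently $DU_n$, is not good for $n\ge N$.

Suppose (1) holds for $A=UD_N$. A root of $s_1$ is an eigenvalue of multiplicity at least $k$, so $k\le\Delta p_N$ by (b). Hence $M/(\ell M+AM)$ has dimension at most $\Delta p_N$ over $\mathbb F_\ell$. But $A$ factors through $U_{N-1}$, which by (a) has rank less than $p_{N-1}$ modulo $\ell$. So this dimension exceeds $p_N-p_{N-1}$, a contradiction.

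Now let $n\ge N$, and suppose (1) holds for $A=UD_{n+1}$. By (c), $D_{n+1}$ is surjective over $\mathbb Z$, so $AM=U_n(\mathbb ZP_n)$. Since $U_n$ is injective and $AU_n=U_n\circ DU_n$, the module $AM$ is isomorphic to $\mathbb ZP_n$ with $t$ acting as $DU_n$.

On the other hand, (1) gives $AM\cong\bigoplus\mathbb Z[t]/(s_i')$, where $s_i'=s_i/t$ if $t\mid s_i$, and $s_i'=s_i$ otherwise. The $s_i'$ still form a divisibility chain, so $DU_n$ is good. The lemma follows by induction on $n$. ∎

**Lemma 5.** Let $P$ be $r$-differential and $\ell$-defective at $N$. Let $P'$ be $r'$-differential and $\ell$-defective at $N'$. Then the $(r+r')$-differential poset $P\times P'$ is $\ell$-defective at $N+N'-1$.

*Proof.* The up map of the product is $U\otimes1+1\otimes U'$. The tensor product of two nonzero kernel vectors modulo $\ell$ is a nonzero kernel vector, which gives (a).

Let $F,F'$ be the rank generating functions. Both $(1-x)F$ and $(1-x)F'$ have nonnegative coefficients, hence so does $(1-x)^2FF'$. Thus the rank differences of the product weakly increase, as observed in [MR, §4]. This gives (b).

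For (c), let $v=\sum_{i+j=n}v_{ij}$ be a nonzero kernel vector modulo any prime, decomposed by bidegree. The nonzero component with largest $i$ is killed by $U\otimes1$. So every nonzero component has $i\le N-1$. Likewise every nonzero component has $j\le N'-1$. Hence $n\le N+N'-2$. ∎

Every positive integer other than 1 and 3 is a sum of 2's and 5's. So Theorem 1 follows once we have $2$-defective posets for $r=2$ and $r=5$. We first prove Theorem 2, whose construction is the simplest.

## 4. Proof of Theorem 2

Let $r=2m\ge4$, and start with ranks $0,\dots,3$ of $Y^r$. For $1\le k\le m$, let $a_k$ be the element of rank 2 covering atoms $2k-1$ and $2k$. The sets $C(a_k)$ are pairwise disjoint and have $2m+2$ elements each. Each of their elements has two or three lower covers.

**Rank 4.** Replace every $C(a_k)$ by all its two-element subsets. Each element of $C(a_k)$ has cost $(2m+1)-1=r$.

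The new elements coming from $C(a_k)$ are the edges of a complete graph $K_{2m+2}$. Partition these edges into $2m+1$ perfect matchings. Define $v_k\in\mathbb ZP_4$ to be $+1$ on $m$ of the matchings, $-1$ on another $m$, and zero on the rest of $P_4$.

**Rank 5.** Take $R=\bigcup_kC(a_k)$. For $w\in C(a_k)$ we can write
$$C(w)=X^+\sqcup X^-\sqcup Z,\qquad X^\pm=\{x_i^\pm:i\in\mathbb Z/m\},$$
where $v_k=\pm1$ on $X^\pm$, $v_k=0$ on $Z$, and $|Z|=d(w)\in\{2,3\}$. The other vectors $v_l$ vanish on $C(w)$. Write $Z=\{z,z_0\}$ or $Z=\{z,z_0,z_1\}$. Replace $C(w)$ by the blocks
$$X^+\cup\{z\},\qquad X^-\cup\{z\},\qquad Z,\qquad \{x_i^+,x_j^-,z_{j-i}\}\quad(i,j\in\mathbb Z/m),$$
omitting $z_{j-i}$ when there is no such element.

These blocks contain each pair of $C(w)$ once. The element $z$ lies in $3\le m+1$ of them, and every other element lies in exactly $m+1$. So each removed block contributes at most $m$ to the cost of each of its elements, and exactly $m$ on $X^\pm$.

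Every element of $P_4$ lies in at most two removed blocks. This is clear for pairs and singletons. For an element $b^*$, the set $C(b)\cap C(a_k)$ has at most one element, and it is empty unless $b$ and $a_k$ cover a common atom. Since $b$ covers at most two atoms, this happens for at most two values of $k$.

Thus all costs are at most $2m=r$, and Lemma 3 applies. Elements in the support of $v_k$ have cost exactly $r$, so they get no singleton covers. All their lower covers lie in $R$, so all their upper covers are new blocks. The sum of $v_k$ over any new block is $0$ or $\pm m$. Hence
$$U_4v_k=my_k\quad\text{for some }y_k\in\mathbb ZP_5.$$

If $\sum c_ky_k=U_4x$ with $x$ integral, then $\sum c_kv_k=mx$ by injectivity. The $v_k$ have disjoint supports, on which their entries are $\pm1$, so $m$ divides every $c_k$. Therefore the $y_k$ generate a copy of $(\mathbb Z/m)^m$ in $\operatorname{coker}U_4$.

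It remains to check (b). We have $p_3=\binom r3+2r^2+r$ and $|R|=r(r+2)/2$. So at least $3r^2/2$ elements of $P_3$ lie outside $R$. Their singleton covers give at least $3r^3/2$ elements of $P_4$ outside the removed blocks. The removed blocks contain at most $r(r+2)(r+3)/2\le3r^3/2$ elements. Hence at least half of $P_4$ has cost zero, and $p_5\ge rp_4/2\ge2p_4$.

The completion is therefore $\ell$-defective at 5 for each prime $\ell\mid m$, and Lemma 4 applies. Finally, any finite abelian group embeds in $(\mathbb Z/m)^m$ when $m$ is a large multiple of its exponent. ∎

## 5. A counterexample with $r=2$

Start with ranks $0,\dots,3$ of $Y^2$. Rank 2 consists of $o=(1;1)$ and
$$\lambda_1=(2;\varnothing),\quad\lambda_2=(11;\varnothing),\quad\lambda_3=(\varnothing;2),\quad\lambda_4=(\varnothing;11).$$
Their upper covers are
$$C(o)=\{u_1,u_2,u_3,u_4\},\qquad C(\lambda_i)=\{u_i,a_i,b_i\}.$$
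Here $b_1=b_2=(21;\varnothing)$ and $b_3=b_4=(\varnothing;21)$, and there are no other coincidences. Below, $\{i,j,k,l\}=\{1,2,3,4\}$.

**Rank 4.** Replace $C(o)$ by the six pairs $e_{ij}=e_{ji}=\{u_i,u_j\}$. Each $u_i$ has cost 2. Put $h_i=\lambda_i^*$, so that $C(u_i)=\{h_i,e_{ij},e_{ik},e_{il}\}$. There are 12 singletons, and $p_4=6+4+12=22$.

**Rank 5.** Replace the four sets $C(u_i)$ by the twelve pairs and four triples
$$x_{ij}=\{h_i,e_{ij}\},\qquad z_l=\{e_{ij},e_{ik},e_{jk}\}.$$
This is a trade in which every $h_i$ and every $e_{ij}$ has cost 2. We get
$$C(e_{ij})=\{x_{ij},x_{ji},z_k,z_l\},\qquad C(h_i)=\{x_{ij},x_{ik},x_{il},a_i^*,b_i^*\}.\tag{2}$$
There are 24 singletons, and $p_5=16+6+24=46$.

**Rank 6.** Let $i\mapsto i'$ be the involution $(1\,2)(3\,4)$. Call $(i,j)$ *crossing* if $j\notin\{i,i'\}$. Replace the ten sets in (2) by the following 31 blocks.

| Type | Block | Range |
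|---|---|---|
| I | $\{z_1,z_2,z_3,z_4\}$ | once |
| II | $\{x_{ij},x_{ji}\}$ | 4 unordered crossing pairs |
| III | $\{x_{ij},z_{i'}\}$ | 8 ordered crossing pairs |
| IV | $\{x_{ij},z_{j'},x_{ii'}\}$ | 8 ordered crossing pairs |
| V | $\{x_{ij},x_{ij'},a_i^*,b_i^*\}$, with $(i,j)$ crossing | once for each $i$ |
| VI | $\{x_{ii'},a_i^*\}$ | each $i$ |
| VII | $\{x_{ii'},x_{i'i},b_i^*\}$ | $i=1,3$ |

For crossing $(i,j)$, the pairs of $C(e_{ij})=\{x_{ij},x_{ji},z_{i'},z_{j'}\}$ occur in types I–IV. The pairs of $C(e_{ii'})$ occur in types I, IV and VII. The pairs of $C(h_i)$ occur in types IV–VII. The removed blocks contain $6\cdot6+4\cdot10=76$ pairs. Counted with multiplicity, the new blocks contain $6+4+8+24+24+4+6=76$ pairs. So this is a trade.

The costs are
$$\kappa(z_l)=5-3=2,\qquad\kappa(x_{ij})=4-2=2\ \ (i\ne j),\qquad\kappa(a_i^*)=\kappa(b_i^*)=1,$$
and all other costs are zero. Lemma 3 applies, and gives $4+2+48=54$ singletons. Hence $p_6=31+12+54=97\ge2p_5$.

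Let
$$S=\{z_1,z_2,z_3,z_4\}\cup\{x_{ij}:(i,j)\text{ crossing}\}.$$
Every element of $S$ has cost 2 and has all its lower covers in $R$. So all its upper covers appear in the table. Blocks of types I–VII meet $S$ in $4,2,2,2,2,0,0$ elements respectively. Therefore
$$U_5\Big(\sum_{s\in S}s\Big)\equiv0\pmod2.$$
The completion is $2$-defective at 6. Its rank sizes begin $1,2,5,10,22,46,97$.

## 6. A counterexample with $r=5$

In this section, the indices $i,j,k$ are read modulo 8.

### Ranks 2 and 3

Call the five atoms $A,A_0,A_2,A_4,A_6$. To form rank 2, replace the set of atoms by its ten pairs. Each atom has cost 3 and gets two singleton covers. Call them $\lambda,\mu$ over $A$, and $\lambda_i,\mu_i$ over $A_i$. For even $i$, put
$$u_i=\{A,A_i\},\qquad u_{i+1}=\{A_i,A_{i+2}\},\qquad\delta_i=\delta_{i+4}=\{A_i,A_{i+4}\}.$$

To form rank 3, replace $C(A)=\{u_0,u_2,u_4,u_6,\lambda,\mu\}$ by
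$$\{u_0,u_2\},\ \{u_4,u_6\},\ \{u_0,u_6,\lambda\},\ \{u_2,u_4,\lambda\},\ \{u_0,u_4,\mu\},\ \{u_2,u_6,\mu\},\ \{\lambda,\mu\}.$$
Also replace each $C(A_i)=\{u_{i-1},u_i,u_{i+1},\delta_i,\lambda_i,\mu_i\}$ by
$$\{u_{i-1},u_i\},\ \{u_i,u_{i+1}\},\ \{u_{i-1},u_{i+1},\lambda_i\},\ \{u_{i-1},\delta_i,\mu_i\},\ \{u_i,\delta_i,\lambda_i\},$$
$$\{u_{i+1},\delta_i\},\ \{u_{i+1},\mu_i\},\ \{u_i,\mu_i\},\ \{\lambda_i,\mu_i\}.$$
Each list contains each of the 15 relevant pairs once. The costs are 5 for every $u_j$, 4 for $\delta_i$, 3 for $\mu_i$, and 2 for $\lambda,\mu,\lambda_i$. So rank 3 has $2+8+18=28$ singletons.

We name some elements of rank 3.

- The eight *sides* are $w_i=\{u_i,u_{i+1}\}$.
- The ten *chords* $c_{ij}=c_{ji}$ are the common upper covers of $u_i$ and $u_j$, for
$$ij\in\{02,46,06,24,04,26,\ 13,35,57,71\}.$$
The first six are *even* and the last four are *odd*. All chords except $c_{02}$ and $c_{46}$ have a third lower cover.
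- The remaining upper covers of the $u_i$ are *auxiliary*. Each covers exactly one $u_i$.

### Rank 4

Remove the eight sets $C(u_i)$, each of size 7. When working at $u_i$, write $w^+=w_i$ and $w^-=w_{i-1}$.

For odd $i$, the set $C(u_i)$ consists of $w^\pm$, two chords $c,c'$, and three auxiliary elements $h,h',h''$. Insert the Fano plane
$$\{w^+,w^-,h\},\ \{c,c',h\},\ \{w^+,c,h'\},\ \{w^-,c',h'\},\ \{w^+,c',h''\},\ \{w^-,c,h''\},\ \{h,h',h''\}.$$
Call its second block $Q_i$.

For even $i$, the set $C(u_i)$ consists of $w^\pm$, the chords $c=c_{i,i+4}$, $c'=c_{i,i+6}$, $c''=c_{i,i+2}$, and two auxiliary elements $h,h'$. Insert
$$\{w^+,w^-\},\ \{w^+,c''\},\ \{w^-,c''\},\ \{c'',h,h'\},$$
$$\{w^+,c,h\},\ \{w^-,c',h\},\ \{w^+,c',h'\},\ \{w^-,c,h'\}.$$
These contain every pair of $C(u_i)$ except the three pairs of chords. Cover the missing pairs by the four blocks $T_{ijk}=\{c_{ij},c_{ik},c_{jk}\}$, for distinct even $i,j,k$.

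This is a trade. Sides have cost 5, as do the chords $c_{i,i+2}$ with $i$ even. The other chords have cost 4, and auxiliary elements have cost 2.

Let $z_i$ be the common upper cover of $w_{i-1}$ and $w_i$. For each chord, and each order $(i,j)$ of its indices, define
$$ij^+=\text{the common upper cover of }c_{ij}\text{ and }w_i,\qquad ij^-=\text{the common upper cover of }c_{ij}\text{ and }w_{i-1}.$$
Let $S$ be the set of these 40 elements. Each covers one side, one chord, and at most one auxiliary element. The lists above show that
$$|C(h)\cap S|\in\{0,2\}\quad\text{for every auxiliary }h.\tag{3}$$

The upper covers of the sides and chords are as follows.

- $C(w_i)$ consists of $z_i$, $z_{i+1}$ and five elements of $S$. These are the elements with first index $i$ and sign $+$, and those with first index $i+1$ and sign $-$.
- $C(c_{ij})$ consists of $ij^\pm$, $ji^\pm$, two *links*, an element $f_{ij}$, and, if $c_{ij}$ has a third lower cover, an element $g_{ij}$.

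The links are the two $T$'s containing $c_{ij}$ for an even chord, and $Q_i,Q_j$ for an odd chord. The element $f_{ij}$ is either a block $\{c'',h,h'\}$ or a singleton, and covers no other side or chord. The element $g_{ij}$ is $y^*$, where $y$ is the third lower cover of $c_{ij}$. The only coincidences among the $g$'s are $g_{06}=g_{24}=\lambda^*$ and $g_{04}=g_{26}=\mu^*$.

### Rank 5

Let $R$ consist of all sides and chords. An *edge* is a pair of elements of $S$ lying in a removed block. It is a *side edge* or a *chord edge* according to the type of that block. Each element of $S$ lies in $4+3=7$ edges.

For each $y\notin S$ lying in a removed block, let $S(y)$ be the set of elements of $S$ sharing a removed block with $y$. We now choose a set $M(y)$ of edges forming a perfect matching of $S(y)$. Put
$$\nu_{ij}=\{ij^+,ij^-\},\qquad \sigma_i(j,k)=\big\{\{ij^+,ik^+\},\{ij^-,ik^-\}\big\}.$$
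The three perfect matchings of $C(c_{ij})\cap S$ are
$$N_{ij}=\{\nu_{ij},\nu_{ji}\},\quad E_{ij}=\big\{\{ij^+,ji^+\},\{ij^-,ji^-\}\big\},\quad O_{ij}=\big\{\{ij^+,ji^-\},\{ij^-,ji^+\}\big\}.$$

| $y$ | Edges of $M(y)$ |
|---|---|
| $T_{024}$ | $\nu_{02},\ \nu_{04},\ \sigma_2(0,4),\ \sigma_4(0,2)$ |
| $T_{026}$ | $\nu_{02},\ \nu_{06},\ \sigma_2(0,6),\ \sigma_6(0,2)$ |
| $T_{046}$ | $\nu_{64},\ \nu_{60},\ \sigma_0(4,6),\ \sigma_4(0,6)$ |
| $T_{246}$ | $\nu_{64},\ \nu_{62},\ \sigma_2(4,6),\ \sigma_4(2,6)$ |
| $Q_i$ | $\nu_{i-2,i},\ \nu_{i+2,i},\ \sigma_i(i-2,i+2)$ |
| $f_{ij}$ for $ij=02,46$ | $N_{ij}$ |
| every other $f_{ij}$ | $E_{ij}$ |
| $\lambda^*$ | $N_{06},\ N_{24}$ |
| $\mu^*$ | $O_{04},\ O_{26}$ |
| $g_{ij}$ for odd chords | $N_{ij}$ |

The matchings $M(z_i)$ are given next, with an edge $\{a,b\}$ written $a/b$.

| $i$ | Edges in $C(w_{i-1})$ | Chord edge | Edges in $C(w_i)$ |
|---|---|---|---|
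| 0 | $02^-/04^-,\ 75^+/06^-$ | $71^+/17^-$ | $02^+/04^+,\ 06^+/13^-$ |
| 1 | $04^+/13^-,\ 06^+/17^-$ | $02^+/20^-$ | $13^+/24^-,\ 17^+/26^-$ |
| 2 | $13^+/20^-,\ 17^+/24^-$ | $26^-/26^+$ | $20^+/31^-,\ 24^+/35^-$ |
| 3 | $20^+/35^-,\ 26^+/31^-$ | $24^+/42^-$ | $31^+/40^-,\ 35^+/46^-$ |
| 4 | $31^+/46^-,\ 35^+/42^-$ | $40^-/40^+$ | $42^+/53^-,\ 46^+/57^-$ |
| 5 | $40^+/53^-,\ 42^+/57^-$ | $46^+/64^-$ | $53^+/62^-,\ 57^+/60^-$ |
| 6 | $53^+/60^-,\ 62^-/64^-$ | $57^+/75^-$ | $60^+/71^-,\ 62^+/64^+$ |
| 7 | $62^+/71^-,\ 64^+/75^-$ | $60^+/06^-$ | $71^+/02^-,\ 75^+/04^-$ |

For every edge $e$, insert the new block
$$B_e=e\cup\{y:e\in M(y)\}.$$
Since each $M(y)$ is a perfect matching of $S(y)$, these blocks contain exactly once each removed pair that meets $S$. They contain no other pair that meets $S$.

It remains to handle pairs disjoint from $S$. By the two tables, the only edges belonging to more than one matching are:

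- $\nu_{02}$, used by $T_{024},T_{026},f_{02}$;
- $\nu_{64}$, used by $T_{046},T_{246},f_{46}$;
- $\nu_{06}$, used by $T_{026},\lambda^*$, and $\nu_{60}$, used by $T_{046},\lambda^*$;
- $\nu_{ij}$ for an odd chord, in either order, used by $Q_j,g_{ij}$.

The first two items cover all pairs disjoint from $S$ in $C(c_{02})$ and $C(c_{46})$. The last two cover the pairs $\{\text{link},g_{ij}\}$ for $c_{06}$ and the odd chords. We complete the trade with these further blocks:

- for $c_{06}$ and each odd chord, the block consisting of its two links and $f_{ij}$, and the block $\{f_{ij},g_{ij}\}$;
- for $c_{24}$, $c_{04}$ and $c_{26}$, the block $C(c_{ij})\setminus S$;
- the eight pairs $\{z_i,z_{i+1}\}$.

The costs are as follows.

| Element | New blocks | Removed blocks | Cost |
|---|---|---|---|
| $s\in S$ | $7$ | $2$ | $5$ |
| $z_i$ | $5+2$ | $2$ | $5$ |
| $T_{ijk}$ | $6+2$ | $3$ | $5$ |
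| $Q_i,\ \lambda^*,\ \mu^*$ | $4+2$ | $2$ | $4$ |
| $f_{ij}$ | at most $2+2$ | $1$ | at most $3$ |
| $g_{ij}$ for odd chords | $2+1$ | $1$ | $2$ |

So Lemma 3 applies. Elements of $S$ get no singleton covers. Every new block meets $S$ in 0 or 2 elements, and by (3) so does every block $C(h)$ that was not removed. Hence
$$U_4\Big(\sum_{s\in S}s\Big)\equiv0\pmod2.$$

Finally, the removed blocks contain at most $10\cdot7+8\cdot8=134$ elements of $P_4$. The 28 singletons of rank 3 have 140 singleton covers, all outside these blocks. So at least half of $P_4$ has cost zero, and $p_5\ge5p_4/2$. The completion is $2$-defective at 5.

Together with Section 5 and Lemmas 4 and 5, this proves Theorem 1. ∎
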